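\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\bad}{\mathfrak{Bad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}\,}
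\newcommand{\lbox}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\lden}{\underline{\rho}}
\newcommand{\uden}{\overline{\rho}}

\title{Hole filling in Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Koivusalo and Ward recently showed that a Dirichlet-type theorem forces an
upper bound on the packing dimension of the associated $\varepsilon$-badly
approximable set. Their proof rests on the dimension estimate of Koskela and
Rohde for mean porous sets. We give a short, self-contained proof which
needs only the triangle inequality and one exchange of the order of
integration. The same argument gives:
\begin{itemize}
\item An explicit constant, and the same bound for the upper box dimension
of bounded subsets.
\item A bound on the Hausdorff dimension in terms of the upper, rather than
lower, density of the scales at which the Dirichlet-type theorem holds.
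\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

One way to see that a bounded set $E\subset\R^d$ is small is to watch the
volume of its neighbourhoods
\[
  E_t:=\{\bz\in\R^d:\dist(\bz,E)<t\}
\]
as $t\to0$. If this volume is $O(t^\sigma)$, then the box, packing and
Hausdorff dimensions of $E$ are at most $d-\sigma$. Such decay can be
expected when every point of $E$ lies near holes in $E$ of many sizes. In
this note we prove it directly for sets whose holes come from Diophantine
approximation.

The model example, for a norm $\|\cdot\|$ on $\R^d$, is the set of
\textit{$\varepsilon$-badly approximable points}
\[
  \Bad_d(\varepsilon,\|\cdot\|):=\left\{\bx\in\R^d:
  \left\|\bx-\tfrac{\bp}{q}\right\|\ge\varepsilon q^{-1-\frac1d}
  \ \text{ for all }(\bp,q)\in\Z^d\times\N\right\}.
\]
It has a hole around each rational point, and Dirichlet's theorem places
such holes close to every point of $\R^d$. Its Hausdorff codimension is
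asymptotic to a positive multiple of $\varepsilon^d$ as $\varepsilon\to0$,
by Hensley \cite{Hensley} for $d=1$ and Simmons \cite{Simmons} in general.
Earlier estimates for $d>1$ can be found in \cite{BK}.

Koivusalo and Ward \cite[Theorem 1.1]{KW} proved that the packing
codimension also has order $\varepsilon^d$. They deduced this from their
main result \cite[Theorem 2.1]{KW}, which applies to any family of resonant
sets satisfying a Dirichlet-type theorem. Our purpose is to give a simpler
proof of that result, which appears below as Theorem~\ref{main}. In the
model example it takes the following form.

\begin{theorem}\label{thm:bad}
Suppose that $\|\cdot\|\le K\|\cdot\|_\infty$. Then, for $0<\varepsilon<2K$,
\[
  \dimp\Bad_d(\varepsilon,\|\cdot\|)\le
  d-\frac14\left(\frac{\varepsilon}{26K}\right)^d .
\]
\end{theorem}

Since $\dimh\le\dimp$, this and the asymptotic of Hensley and Simmons
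recover \cite[Theorem 1.1]{KW}.

\begin{remark}
The proof in \cite{KW} has two stages. The first shows that the set is mean
porous. Here the scale at which a hole is seen depends on the point, so one
selects resonant sets of minimal height, passes to a separated sequence of
scales, and counts the distinct scales that result. The second stage is the
sharp dimension estimate for mean porous sets of Koskela and Rohde
\cite{KR}, for which Shmerkin \cite{Shmerkin} gave another proof using
martingales and entropy averages. We need neither stage. We consider one
integral of a power of $\dist(\cdot,E)$, and show that it drops by a fixed
factor each time the Dirichlet-type theorem can be applied.
\end{remark}

\begin{remark}
Our argument draws on three classical ideas. The closest is the comparison
of the volume of a neighbourhood with that of a surrounding shell, used for
uniformly porous sets by Martio and Vuorinen \cite[Lemma 2.8]{MV}; see the
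account of K\"aenm\"aki \cite[Lemma 2.1]{Kaenmaki}. That comparison assumes
holes at every scale and loses a logarithm in the codimension. The way we
exchange two integrals is modelled on the usual treatment of the
Marcinkiewicz integral \cite[Chapter I, \S2]{Stein}, and our iteration is a
form of Widman's hole-filling trick \cite{Widman}. What we add is a weight,
fitted to the exponents of the Dirichlet-type theorem, which deals with
resonant sets of all heights at once and loses no logarithm.
\end{remark}

In \S\ref{sec:setup} we state the general theorem and recall the relevant
dimensions. The proof occupies \S\ref{sec:proof}. In \S\ref{sec:apps} we
deduce Theorem~\ref{thm:bad} and give an application to twisted
approximation.

\subsection*{AI Declaration} This note was written by an AI system.

\section{Neighbourhoods and Badly approximable sets}\label{sec:setup}

We work in the framework of \cite[\S2]{KW}. Fix any norm $\|\cdot\|$ on
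$\R^d$; distances and open balls $B(\bx,r)$ refer to this norm. Let
$\cR=(R_\alpha)_{\alpha\in J}$ be a countable family of subsets of $\R^d$,
the \textit{resonant sets}, with \textit{heights} $h(\alpha)>0$. For
$\cU\subseteq\R^d$ and $\varepsilon,\tau>0$ put
\[
  \cB_\cR(\varepsilon,\tau,\cU):=\left\{\bx\in\cU:
  \dist(\bx,R_\alpha)\ge\varepsilon h(\alpha)^{-\tau}
  \ \text{ for all }\alpha\in J\right\}.
\]
(Nothing is lost by taking heights to be positive, as a non-empty resonant
set of height zero would make this set empty.) The lower and upper densities
of $\cS\subseteq\N$ are
\[
  \lden(\cS):=\liminf_{M\to\infty}\frac{\#(\cS\cap[1,M])}{M},\qquad
  \uden(\cS):=\limsup_{M\to\infty}\frac{\#(\cS\cap[1,M])}{M}.
\]

\begin{theorem}\label{main}
Let $\cS\subseteq\N$, $a\ge0$ and $b,c_1,c_2>0$. Assume that, whenever
$\bx\in\cU$ and $\ell\in\cS$, some $\alpha\in J$ satisfies
\begin{equation}\label{eq:dirichlet}
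  \dist(\bx,R_\alpha)<\frac{c_1}{h(\alpha)^a2^{\ell b}},\qquad
  h(\alpha)<c_22^\ell .
\end{equation}
Let $0<\varepsilon<c_1c_2^b$, and write
\[
  \eta:=\frac{\varepsilon}{c_1c_2^b},\qquad
  C:=\frac{1-2^{-bd}}{13^d(a+b)} .
\]
Then
\begin{align}
  \dimp\cB_\cR(\varepsilon,a+b,\cU)&\le d-C\,\lden(\cS)\,\eta^d,
  \label{eq:packing}\\
  \dimh\cB_\cR(\varepsilon,a+b,\cU)&\le d-C\,\uden(\cS)\,\eta^d.
  \label{eq:hausdorff}
\end{align}
The same two bounds hold, respectively, for the upper and lower box
dimensions of every non-empty bounded subset of
$\cB_\cR(\varepsilon,a+b,\cU)$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:packing} is \cite[Theorem 2.1]{KW}. Since
$1-2^{-bd}\ge(2\lceil b^{-1}\rceil)^{-1}$, our constant is at least a
dimensional multiple of $(\lceil b^{-1}\rceil(a+b))^{-1}$, which is the
dependence on $a$ and $b$ obtained there. We do not need the assumptions in
\cite{KW} that $\cU$ is open and that only finitely many heights lie below
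any given bound.
\end{remark}

\subsection{Packing dimension and neighbourhoods}

For a non-empty bounded set $E\subset\R^d$, let $N_r(E)$ be the least number
of balls of radius $r$ that cover $E$. The upper and lower box dimensions
$\ubox E$ and $\lbox E$ are the upper and lower limits of
$\log N_r(E)/\log(1/r)$ as $r\to0$. As $N_r(E)$ is monotone in $r$, these
limits can be taken along any geometric sequence tending to zero. We use the
standard facts that $\dimp E\le\ubox E$ and $\dimh E\le\lbox E$, and that
$\dimp$ and $\dimh$ are countably stable; see \cite{Falconer}.

Let $|\cdot|$ be Lebesgue measure, normalised so that $|B(\bx,r)|=r^d$.
Take a maximal subset of $E$ whose points are at distance at least $2t$ from
one another. The balls of radius $t$ about these points are disjoint and lie
in $E_t$, while those of radius $2t$ cover $E$. Hence
\begin{equation}\label{eq:cover}
  N_{2t}(E)\le t^{-d}|E_t|.
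\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Theorem~\ref{main} is a consequence of the following volume estimate, in
which
\[
  t_\ell:=\frac{\varepsilon}{2}\,(c_22^\ell)^{-(a+b)},\qquad
  \kappa:=(1-2^{-bd})\left(\frac{\eta}{13}\right)^d\in(0,1).
\]

\begin{theorem}\label{thm:volume}
Under the assumptions of Theorem~\ref{main}, let $E$ be a non-empty bounded
subset of $\cB_\cR(\varepsilon,a+b,\cU)$. Then, with an implied constant
independent of $M\in\N$,
\[
  |E_{t_{M+1}}|=O\big(2^{-\kappa\,\#(\cS\cap[1,M])}\big).
\]
\end{theorem}

Indeed, $\log_2(1/t_{M+1})=(a+b)M+O(1)$ and $\kappa/(a+b)=C\eta^d$, so
Theorem~\ref{thm:volume} and \eqref{eq:cover} give
\[
  \frac{\log N_{2t_{M+1}}(E)}{\log(1/(2t_{M+1}))}
  \le d-C\eta^d\,\frac{\#(\cS\cap[1,M])}{M}+o(1).
\]
Taking upper and lower limits proves the two box dimension bounds. As
$\cB_\cR(\varepsilon,a+b,\cU)$ is a countable union of bounded sets,
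\eqref{eq:packing} and \eqref{eq:hausdorff} follow.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put
\[
  D(\bz):=\dist(\bz,E),\qquad \theta:=\frac{b}{a+b}\in(0,1],\qquad
  \Omega:=\{\bz\in\R^d: D(\bz)<3\eta^{-1/\theta}t_1\}.
\]
The set $\Omega$ is bounded, and it contains $E_{t_\ell}$ for every
$\ell\ge1$ because $\eta<1$. Define
\[
  F_\ell:=\int_\Omega\min\left\{1,
  \Big(\frac{t_\ell}{D(\bz)}\Big)^{\theta d}\right\}d\bz
  =|E_{t_\ell}|+W_\ell,\qquad
  W_\ell:=\int_{\Omega\setminus E_{t_\ell}}
  \Big(\frac{t_\ell}{D(\bz)}\Big)^{\theta d}d\bz,
\]
where the minimum is $1$ if $D(\bz)=0$. We claim that
\begin{equation}\label{eq:claim}
  |E_{t_\ell}|\le(12/\eta)^d\,W_\ell\qquad\text{for all }\ell\in\cS.
\end{equation}

Fix $\ell\in\cS$, write $t=t_\ell$, and let $\bu\in E_t$. Pick $\bx\in E$
with $\|\bu-\bx\|<t$. By \eqref{eq:dirichlet} there is a point $\by$ on a
resonant set of height $h<c_22^\ell$ such that
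\[
  \|\bx-\by\|<c_1h^{-a}2^{-\ell b}
  =\eta^{-1}(2t)^\theta\big(\varepsilon h^{-(a+b)}\big)^{1-\theta}.
\]
Let $r:=D(\by)/2$. Every point of $E$ is at distance at least
$\varepsilon h^{-(a+b)}$ from this resonant set, so
$2r\ge\varepsilon h^{-(a+b)}>2t$. Also $2r\le\|\bx-\by\|$, since $\bx\in E$.
Thus
\begin{equation}\label{eq:hole}
  2t<2r\le\|\bx-\by\|<2\eta^{-1}t^\theta r^{1-\theta},
\end{equation}
and in particular $t<r<\eta^{-1/\theta}t$.

Each $\bz\in B(\by,r)$ satisfies $r<D(\bz)<3r$, and therefore lies in
$\Omega\setminus E_t$. By \eqref{eq:hole} it also satisfies
\[
  \|\bu-\bz\|<t+\|\bx-\by\|+r<2\|\bx-\by\|
  <4\eta^{-1}t^\theta D(\bz)^{1-\theta}=:\lambda(\bz).
\]
The function $\lambda$ does not depend on $\bu$. Keeping only the
contribution of $B(\by,r)$, we find that for every $\bu\in E_t$,
\[
  \int_{\Omega\setminus E_t}
  \frac{\mathbf 1_{B(\bz,\lambda(\bz))}(\bu)}{D(\bz)^d}\,d\bz
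  \ge\frac{r^d}{(3r)^d}=3^{-d}.
\]
Integrate this over $\bu\in E_t$ and exchange the integrals, as the
integrand is non-negative. We get
\[
  3^{-d}|E_t|\le\int_{\Omega\setminus E_t}
  \frac{\lambda(\bz)^d}{D(\bz)^d}\,d\bz=(4/\eta)^d\,W_\ell,
\]
which is \eqref{eq:claim}.

Now observe that $(t_{\ell+1}/t_\ell)^{\theta d}=2^{-bd}$. Splitting the
integral $F_{\ell+1}$ over $E_{t_\ell}$ and $\Omega\setminus E_{t_\ell}$
gives, for every $\ell\ge1$,
\[
  F_{\ell+1}\le|E_{t_\ell}|+2^{-bd}W_\ell=F_\ell-(1-2^{-bd})W_\ell .
\]
So the sequence $(F_\ell)$ is non-increasing. When $\ell\in\cS$,
\eqref{eq:claim} yields
$F_\ell\le(1+(12/\eta)^d)W_\ell\le(13/\eta)^dW_\ell$, and hence
$F_{\ell+1}\le(1-\kappa)F_\ell\le2^{-\kappa}F_\ell$. Since
$F_1\le|\Omega|$, we conclude that
\[
  |E_{t_{M+1}}|\le F_{M+1}\le|\Omega|\,2^{-\kappa\,\#(\cS\cap[1,M])}.
  \qedhere
\]
\end{proof}

\begin{remark}
The weight is suggested by \eqref{eq:hole}. A resonant set of low height may
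be far from $\bx$, but its hole is then large even relative to that
distance: $r/\|\bx-\by\|>\frac12\eta\,(r/t)^\theta$. The mean porosity
estimate in \cite{KW} discards the gain $(r/t)^\theta$. In $W_\ell$ it is
exactly what pays for the weight $(t/D)^{\theta d}$, so we never have to
keep track of the scale at which a hole occurs.
\end{remark}

\section{Applications}\label{sec:apps}

The applications in \cite[\S4]{KW}, including the one to manifolds, can all
be run with Theorem~\ref{main} in place of \cite[Theorem 2.1]{KW}. We record
the model case, and one case in which \eqref{eq:hausdorff} gives additional
information.

\subsection{$\varepsilon$-Badly approximable points}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Let $J=\N$, $R_q=q^{-1}\Z^d$ and $h(q)=q$, so that
$\Bad_d(\varepsilon,\|\cdot\|)=\cB_\cR(\varepsilon,1+\frac1d,\R^d)$. By
Dirichlet's theorem, for all $\bx\in\R^d$ and $\ell\ge1$ there are
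$\bp\in\Z^d$ and $1\le q<2^\ell$ with $\|q\bx-\bp\|_\infty\le2^{-\ell/d}$.
Thus \eqref{eq:dirichlet} holds with
\[
  \cS=\N,\qquad a=1,\qquad b=\tfrac1d,\qquad c_1=2K,\qquad c_2=1.
\]
Here $\eta=\varepsilon/(2K)$ and $C\ge\frac14\,13^{-d}$, so the result is a
case of \eqref{eq:packing}.
\end{proof}

\subsection{Twisted $\varepsilon$-Badly approximable points}

For $A\in\R^{m\times n}$, let $\bad^*_A(\varepsilon)$ be the set of
$\bx\in\R^m$ such that, in the supremum norm,
\[
  \dist(A\bq-\bx,\Z^m)\ge\varepsilon\|\bq\|_\infty^{-n/m}
\]
for all but finitely many $\bq\in\Z^n\setminus\{\mathbf 0\}$. This contains
the set $\bad_A(\varepsilon)$ of \cite{KW}, where no exceptions are allowed.
For $\delta>0$ put
\[
  L_A(\delta):=\left\{\ell\in\N:\dist(A\bq,\Z^m)\ge\delta2^{-\ell n/m}
  \text{ for all }\bq\in\Z^n\text{ with }0<\|\bq\|_\infty<2^\ell\right\}.
\]
The matrix $A$ is \textit{singular on average} if $\uden(L_A(\delta))=0$ for
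every $\delta>0$.

\begin{theorem}\label{thm:twisted}
Let $\delta>0$, $H:=\delta^{-m}+1$ and $0<\varepsilon<\delta H^{1+n/m}$.
Then
\[
  \dimp\bad^*_A(\varepsilon)\le m-c\,\lden(L_A(\delta))\,\varepsilon^m,
  \qquad
  \dimh\bad^*_A(\varepsilon)\le m-c\,\uden(L_A(\delta))\,\varepsilon^m,
\]
where $c=m(1-2^{-n})/(13^m n\,\delta^mH^{m+n})$.
\end{theorem}

\begin{remark}
For $\bad_A(\varepsilon)$ the first bound is due to Koivusalo and Ward
\cite[\S4.3]{KW}, whose deduction we follow. The second shows that the
Hausdorff codimension is at least a positive multiple of $\varepsilon^m$,
for small $\varepsilon$, whenever $A$ is not singular on average. In the
unweighted case this removes the logarithm from the estimate
$c(A)\varepsilon^m/\log(1/\varepsilon)$ of Kim, Kim and Lim
\cite[Theorem 1.2]{KKL}, stated here in our normalisation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
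The transference theorem \cite[Chapter V, Theorem VI]{Cassels} shows that
for all $\ell\in L_A(\delta)$ and $\bx\in\R^m$ there is $\bq\in\Z^n$ with
\begin{equation}\label{eq:transference}
  \dist(A\bq-\bx,\Z^m)\le\tfrac12H\delta\,2^{-\ell n/m},\qquad
  \|\bq\|_\infty\le\tfrac12H2^\ell .
\end{equation}
Let $R_\bq=A\bq+\Z^m$ and $h(\bq)=\|\bq\|_\infty$. For $N,i\in\N$ set
\[
  \cR_N=(R_\bq)_{h(\bq)\ge N},\qquad Z_N=\bigcup_{h(\bq)<N}R_\bq,\qquad
  \cU_{N,i}=\{\bx\in\R^m:\dist(\bx,Z_N)>1/i\}.
\]
If $\bx\in\cU_{N,i}$ and $H\delta2^{-\ell n/m}<1/i$, then any solution of
\eqref{eq:transference} has $h(\bq)\ge N$. Hence \eqref{eq:dirichlet} holds
for $\cR_N$ and $\cU_{N,i}$ with
\[
  d=m,\qquad a=0,\qquad b=\tfrac nm,\qquad c_1=H\delta,\qquad c_2=H,
\]
and with $\cS$ equal to $L_A(\delta)$ less a finite set. For these
parameters $C\eta^m=c\,\varepsilon^m<1$, so Theorem~\ref{main} gives both
bounds for $\cB_{\cR_N}(\varepsilon,\frac nm,\cU_{N,i})$. Each $Z_N$ is
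closed, so these sets, together with the countable sets $Z_N$, cover
$\bad^*_A(\varepsilon)$. Countable stability completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~Broderick and D.~Kleinbock, Dimension estimates for sets of
uniformly badly approximable systems of linear forms, \textit{Int. J. Number
Theory} 11 (2015), 2037--2054.

\bibitem{Cassels} J.~W.~S.~Cassels, \textit{An Introduction to Diophantine
Approximation}, Cambridge University Press, 1957.

\bibitem{Falconer} K.~Falconer, \textit{Fractal Geometry: Mathematical
Foundations and Applications}, third edition, Wiley, 2014.

\bibitem{Hensley} D.~Hensley, Continued fraction Cantor sets, Hausdorff
dimension, and functional analysis, \textit{J. Number Theory} 40 (1992),
336--358.

\bibitem{Kaenmaki} A.~K\"aenm\"aki, Porosity and regularity in metric
measure spaces, arXiv:1701.08596.

\bibitem{KKL} T.~Kim, W.~Kim and S.~Lim, Dimension estimates for badly
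approximable affine forms, arXiv:2111.15410.

\bibitem{KW} H.~Koivusalo and B.~Ward, Porosity in Diophantine
approximation, arXiv:2611.00257.

\bibitem{KR} P.~Koskela and S.~Rohde, Hausdorff dimension and mean porosity,
\textit{Math. Ann.} 309 (1997), 593--609.

\bibitem{MV} O.~Martio and M.~Vuorinen, Whitney cubes, $p$-capacity, and
Minkowski content, \textit{Exposition. Math.} 5 (1987), 17--40.

\bibitem{Shmerkin} P.~Shmerkin, The dimension of weakly mean porous
measures: a probabilistic approach, arXiv:1010.1394.

\bibitem{Simmons} D.~Simmons, A Hausdorff measure version of the
Jarn\'{\i}k--Schmidt theorem, \textit{Math. Proc. Cambridge Philos. Soc.}
164 (2018), 413--459.

\bibitem{Stein} E.~M.~Stein, \textit{Singular Integrals and
Differentiability Properties of Functions}, Princeton University Press,
1970.

\bibitem{Widman} K.-O.~Widman, H\"older continuity of solutions of elliptic
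systems, \textit{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
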